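\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfJ}{\mathbf{J}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Out}{\mathbf{Outer}}
\newcommand{\Sd}{\operatorname{Sd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\sPre}{\operatorname{sPre}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\imp}{\Rightarrow}
\newcommand{\rl}[1]{\langle #1\rangle}
\newcommand{\co}{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
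\newtheorem{examp}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[Thomason Structures on Toposes]{Thomason Model Structures on Toposes and the Laws of De Morgan and Dummett}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Grothendieck topos with enough points in which De Morgan's law fails has a proper combinatorial model structure Quillen equivalent to simplicial sets. For presheaves on a small category, one cospan that cannot be completed to a commutative square is enough. We also prove a dichotomy for toposes with enough points. If Dummett's law $(p\imp q)\vee(q\imp p)$ holds, then every model structure on every slice has homotopically discrete mapping spaces. If it fails, then every combinatorial model category is Quillen equivalent to a model structure on some slice. As applications, we determine exactly which categories of sheaves on a space, and of presheaves on an EI-category, are Quillen models of homotopy types.
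\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let us say that a category {\it models spaces} if it admits a model structure Quillen equivalent to the standard one on simplicial sets. This paper asks which toposes model spaces. The main result, Theorem \ref{main}, shows that the answer is governed by two laws of propositional logic. A Grothendieck topos with enough points models spaces as soon as De Morgan's law fails in it. It has a slice that models spaces if and only if Dummett's law fails in it, and in that case its slices present every combinatorial homotopy theory. If Dummett's law holds, no model structure on any slice has a mapping space with a nontrivial homotopy group in positive degree. The tools are barycentric subdivision, the diagonal of the double nerve, and Smith's recognition theorem.

Many categories are known to model spaces. Thomason \cite{thomason} proved this for $\mathbf{Cat}$, Raptis \cite{raptis} for posets, and Fiore--Paoli \cite{fiorepaoli} for $n$-fold categories, with weak equivalences detected by the diagonal of the $n$-fold nerve. Ara--Maltsiniotis \cite{aramaltsiniotis} isolated an abstract form of Thomason's argument and applied it to 2-categories. The preprint \cite{openai} treats strict $n$-categories for all $n$. Graphs and simplicial complexes are treated by Matsushita \cite{matsushita} and Minichiello \cite{minichiello}. A single category may also present very different homotopy theories: double categories model spaces by \cite{fiorepaoli}, and $(\infty,1)$-categories by Guetta--Moser \cite{guettamoser}.

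The general question behind these theorems goes back to Grothendieck \cite{grothendieck}, who looked for the small categories $\bfA$ whose presheaves are models of homotopy types. He prescribed the weak equivalences by means of the category of elements, and arrived at the notion of test category. Cisinski \cite{cisinski} proved that presheaves on a test category model spaces, with the monomorphisms as cofibrations. Being a test category is a strong condition, involving the contractibility of many auxiliary categories. In the negative direction, the category of sets does not model spaces, as one sees from the list of its nine model structures, announced by Goodwillie and worked out by Antol\'{\i}n Camarena--Barthel \cite{nine}. We know of no earlier result that locates the boundary between these cases when the weak equivalences are not prescribed.

The conditions we find involve no homotopy theory. Presheaves on $\bfA$ model spaces whenever some cospan $b\to a\leftarrow c$ in $\bfA$ cannot be completed to a commutative square. Some slice of the presheaf category models spaces if and only if there is a cospan in which neither leg factors through the other. Sheaves of sets on a topological space model spaces if and only if some closed subspace is not extremally disconnected. Thus sheaves on a convergent sequence, or on the affine plane with the Zariski topology, model spaces, while sheaves on $\operatorname{Spec}\mathbb{Z}$ do not. The two laws were studied in toposes by Johnstone \cite{johnstone}. The idea that a connected object with two distinct points should support a homotopy theory is Lawvere's {\it sufficient cohesion} \cite{lawvere}, and Corollary \ref{gros} gives it a model categorical form.

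The results have two limits. First, our weak equivalences depend on choices, and for presheaves they are in general not Grothendieck's. Second, the classification is complete for slices, and for the three classes of toposes in Corollaries \ref{spaces}, \ref{EI}, and \ref{gros}. For a general topos that satisfies De Morgan's law but not Dummett's, we do not decide whether the topos itself models spaces. Example \ref{both} shows that both answers occur.

Our method descends from Thomason's. A subdivided simplex has a collar that retracts onto its boundary, and the collar makes cell attachments into homotopy pushouts. We use this in the form given in \cite{fiorepaoli}. The new problem is to find, in an arbitrary topos, an interval from which to build collars and a singular functor whose simplices are too small to cross them. A failure of De Morgan's law supplies both. In the basic case it turns the germs of sections of each object into a double groupoid, and our weak equivalences are the maps that induce Fiore--Paoli weak equivalences of these double groupoids.

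Section \ref{laws} recalls the two laws and lifts model structures from subtoposes. Section \ref{tame} proves the negative half of the dichotomy. Section \ref{collars} constructs collars, and Section \ref{probes} derives a model structure from any singular functor with small simplices. Sections \ref{germs} and \ref{negation} construct such functors. Section \ref{classification} assembles the main theorem and its corollaries.

\section{Toposes and the Two Laws}\label{laws}

In this section we fix terminology and make two reductions. {\it Topos} means Grothendieck topos, and \cite{elephant} is our reference. For model categories we follow \cite{hirschhorn}. Two model categories are {\it Quillen equivalent} if a zig-zag of Quillen equivalences connects them; such a zig-zag preserves mapping spaces. We write $\widehat{\bfA}$ for presheaves on $\bfA$, and $\sPre(\bfA)$ for simplicial presheaves with the projective model structure.

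The subobjects of an object $X$ in a topos form a complete Heyting algebra $\Sub(X)$, whose operations commute with pullback. The union of a family of subobjects is obtained by gluing them along their pairwise intersections. Two subobjects {\it meet} if their intersection is not $\emptyset$, and are {\it disjoint} otherwise. A {\it subterminal} is a subobject of $1$. We regard sets as constant objects.

\begin{defn}
A topos satisfies {\it De Morgan's law} if $\neg U\cup\neg\neg U=X$ for all $U\subseteq X$. It satisfies {\it Dummett's law} if $(U\imp V)\cup(V\imp U)=X$ for all $U,V\subseteq X$.
\end{defn}

Dummett's law implies De Morgan's (take $V=\neg U$), and both pass to slices.

\begin{examp}\label{presheaves}
The topos $\widehat{\bfA}$ satisfies De Morgan's law if and only if every cospan in $\bfA$ can be completed to a commutative square \cite{johnstone}. It satisfies Dummett's law if and only if in every cospan one leg factors through the other. Indeed, the law can be tested on representables, where it says that any two sieves on an object are comparable.
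\end{examp}

\begin{defn}
A {\it location} of an object $X$ is a completely prime filter $\xi$ in $\Sub(X)$, that is, a filter which contains a union only if it contains one of its terms. Its members are the {\it neighborhoods} of $\xi$. We say $\xi$ {\it adheres} to $U$ if every neighborhood meets $U$, or equivalently if $\neg U\notin\xi$. The image of $\xi$ under $f\co X\to Y$ is the location $\{N\mid f^{-1}N\in\xi\}$.
\end{defn}

An element of a stalk of $X$ determines a location. So in a topos with enough points, every proper subobject is omitted by some location. This is our only use of points.

\begin{lem}\label{reduction}
Suppose Dummett's law fails in $\E$. Then some slice $\E/X$ has a subtopos $\E'$ with disjoint subterminals $U,V$ such that $\neg U\cup\neg V\neq1$ in $\E'$. If $\E$ has enough points, then some location of $1$ in $\E'$ adheres to both $U$ and $V$.
\end{lem}
\begin{proof}
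Let the law fail for $U,V\subseteq X$, and let $\E'$ be the closed subtopos of $\E/X$ complementary to $U\cap V$. Its subterminals are the subobjects of $X$ containing $U\cap V$. There $U$ and $V$ are disjoint, with negations $U\imp V$ and $V\imp U$. A location of $X$ which omits the union of these negations also omits $U\cap V$, so it restricts to the required location.
\end{proof}

\begin{prop}\label{lift}
Let $\E'$ be a subtopos of $\E$. Every combinatorial model structure on $\E'$ is Quillen equivalent to a combinatorial model structure on $\E$, which is left or right proper if the given one is.
\end{prop}
\begin{proof}
Let $a$ be the left exact reflection and $\iota$ the inclusion. Call $f\co Y\to Z$ {\it cartesian} if $Y\to Z\times_{\iota aZ}\iota aY$ is invertible. Declare $f$ a cofibration or weak equivalence if $af$ is one, and a fibration if $f$ is cartesian and $af$ is a fibration. The retract and 2-out-of-3 axioms are clear. The solutions of a lifting problem against a cartesian map correspond bijectively to the solutions of its image under $a$, which gives the lifting axioms. A factorization of $af$ through $M$ is the image under $a$ of the factorization of $f$ through $Z\times_{\iota aZ}\iota M$, whose second map is cartesian. This gives the factorization axioms.

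The inverse image of a cofibrantly generated class under a cocontinuous functor between locally presentable categories is cofibrantly generated \cite[Remark 3.8]{makkairosicky}, so the structure is combinatorial. The functor $a$ is left Quillen and reflects weak equivalences, and the counit is invertible. Hence $a\dashv\iota$ is a Quillen equivalence. Properness lifts because $a$ preserves pushouts, pullbacks, cofibrations, and fibrations.
\end{proof}

\section{Dummett's Law and Discrete Mapping Spaces}\label{tame}

Here we show that under Dummett's law, the boundary of a simplex of dimension at least 2 in any cosimplicial object is a retract of that simplex.

\begin{lem}\label{retracts}
In a topos satisfying Dummett's law, let $F_0,\dots,F_n\subseteq X$ be retracts of $X$. Then $B=F_0\cup\dots\cup F_n$ is a retract of $X$.
\end{lem}
\begin{proof}
Put $X_i=(B\imp F_i)$. These subobjects cover $X$, by induction on $n$. Namely, for $B'=F_0\cup\dots\cup F_{n-1}$ we have $X=(B'\imp F_n)\cup(F_n\imp B')$. The first term is $X_n$, and the intersection of the second with $B'\imp F_i$ lies in $X_i$.

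Put $X_i'=(X_i\imp B)$, so that $X_i\cap X_i'\subseteq B$. Since $(B\imp X_i)=X_i$, Dummett's law for $B$ and $X_i$ gives $X_i\cup X_i'=X$. It follows that the subobjects
$$Z_i=X_0'\cap\dots\cap X_{i-1}'\cap X_i$$
cover $X$, and that $Z_i\cap Z_j\subseteq B$ for $i\neq j$. Choose retractions $r_i\co X\to F_i$. Since $Z_i\cap B\subseteq F_i$, the map $r_i\co Z_i\to B$ is the inclusion on $Z_i\cap B$. So these maps agree on overlaps and glue to a retraction $X\to B$.
\end{proof}

\begin{thm}\label{discrete}
If $\E$ satisfies Dummett's law, then all mapping spaces of any model structure on $\E$ are homotopically discrete.
\end{thm}
\begin{proof}
Every mapping space is equivalent to a Kan complex $\Hom(A^\bullet,Y)$ for a cosimplicial object $A^\bullet$. It suffices to fill all spheres $\partial\Delta[n]$ with $n\geq2$ in this complex. We show that the latching map into $A^n$ is a split monomorphism.

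The cofaces $A^{n-1}\to A^n$ are split monomorphisms; let $F_0,\dots,F_n$ be their images. Given $i\neq j$, choose $k\in[n]\setminus\{i,j\}$. Let $\theta_i\co[n]\to[n]$ move $i$ one step towards $k$ and fix everything else, and define $\theta_j$ likewise. Then $\theta_i$ acts as the identity on $F_i$, and $\theta_j$ on $F_j$. So $(\theta_i\theta_j)^2$ acts as the identity on $F_i\cap F_j$. The image of $(\theta_i\theta_j)^2$ contains neither $i$ nor $j$. Hence $F_i\cap F_j$ is the copy of $A^{n-2}$ omitting $i$ and $j$. The latching object is therefore the union of the $F_i$, and Lemma \ref{retracts} applies.
\end{proof}

\section{Barycentric Subdivision and Collars}\label{collars}

We now begin the positive half by constructing the generating cofibrations. Throughout this section and the next, $\E$ is a topos equipped with the following structure.

\begin{defn}
A {\it simplex functor} is a functor $C$ from finite sets to $\E$ which preserves finite limits and satisfies $C(\emptyset)=\emptyset$. Its {\it interval} is $\bbI=C(\{0,1\})$, with the two global sections $0$ and $1$.
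\end{defn}

Two maps $Y\to Z$ are {\it $\bbI$-homotopic relative to $A\subseteq Y$} if they are joined by a finite zig-zag of maps $Y\times\bbI\to Z$ which are constant homotopies on $A$. This defines $\bbI$-homotopy equivalences and (strong) $\bbI$-deformation retracts. The latter are stable under products with any object, and under pushouts because $-\times\bbI$ preserves pushouts.

For a finite poset $\bfT$, put
$$\rl{\bfT}=\bigcup_{\sigma\subseteq\bfT\text{ a chain}}C(\sigma)\ \subseteq\ C(\bfT).$$
Let $L\co\SSet\to\E$ be the cocontinuous functor with $L\Delta[m]=C([m])$. Since $C(\sigma)\cap C(\tau)=C(\sigma\cap\tau)$, we have $LN\bfT\cong\rl{\bfT}$ naturally in $\bfT$. This is the analogue of the formula for $c^n\delta_!N\bfT$ in Section 7 of \cite{fiorepaoli}. For a monotone map $f\co\bfT\to\bfS$ and a subposet $\bfS_0$, left exactness of $C$ gives
\begin{equation}\label{preimage}
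\rl{f}^{-1}\rl{\bfS_0}=\rl{f^{-1}\bfS_0}.
\end{equation}
We write $\bfT'$ for the poset of nonempty chains, so that $\Sd N\bfT=N\bfT'$. The next lemma is the standard argument with contiguous maps; compare \cite{barmakminian}.

\begin{lem}\label{contiguity}
Let $f\leq g\co\bfT\to\bfS$ be monotone maps of finite posets which agree on $\bfT_0$. Then $\rl f$ and $\rl g$ are $\bbI$-homotopic relative to $\rl{\bfT_0}$. The same holds after any number of subdivisions.
\end{lem}
\begin{proof}
Call monotone maps $u,v$ {\it contiguous} if $u\sigma\cup v\sigma$ is a chain for every chain $\sigma$. In that case the maps
$$C(\sigma)\times\bbI=C(\sigma\times\{0,1\})\to C(u\sigma\cup v\sigma)$$
form a homotopy from $\rl u$ to $\rl v$, constant on $\rl{\bfT_0}$ if $u=v$ on $\bfT_0$. List the elements of $\bfT$ in a linear extension of its order. Let $f_j$ equal $f$ on the first $j$ elements and $g$ on the others. The $f_j$ are monotone and agree on $\bfT_0$, and consecutive ones are contiguous. This proves the first claim.

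If $u,v$ are contiguous and agree on $\bfT_0$, then $u'$ and $v'$ both lie below the monotone map $\sigma\mapsto u\sigma\cup v\sigma$, and all three agree on $\bfT_0'$. The second claim follows by induction.
\end{proof}

\begin{notation}
Put $D=L\Sd^4$, $D^n=D\Delta[n]$, and $\partial D^n=D\partial\Delta[n]$. The poset $\bfJ=[1]'''$ is a zig-zag with nine elements. We number them $0,\dots,8$, starting at the end corresponding to $0\in[1]$. Let $\bfJ_0=\{0,\dots,4\}$ and $\bfJ_1=\{1,\dots,8\}$.
\end{notation}

\begin{prop}\label{collar}
Let $n\geq0$.
\begin{enumerate}
\item The maps $C([n])\to1$ and $D^n\to1$ are $\bbI$-homotopy equivalences.
\item The object $\partial D^n$ is a subobject of $D^n$. There is a map $\varphi\co D^n\to\rl\bfJ$, equal to $0$ on $\partial D^n$, such that $\partial D^n$ is an $\bbI$-deformation retract of $\varphi^{-1}\rl{\bfJ_0}$.
\end{enumerate}
\end{prop}
\begin{proof}
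Let $\bfT=[n]'$, and let $\partial\bfT$ be $\bfT$ without its greatest element. Then $D^n=\rl{\bfT'''}$ and $\partial D^n=\rl{(\partial\bfT)'''}$. Both $[n]$ and $\bfT$ have greatest elements, so (i) follows from Lemma \ref{contiguity}.

Let $\chi\co\bfT\to[1]$ be $0$ exactly on $\partial\bfT$, and put $\varphi=\rl{\chi'''}$. By \eqref{preimage} we have $\varphi^{-1}\rl{\bfJ_0}=\rl{\Out''}$, where $\Out\subseteq\bfT'$ consists of the chains that meet $\partial\bfT$. The map $\sigma\mapsto\sigma\cap\partial\bfT$ retracts $\Out$ onto $(\partial\bfT)'$ and lies below the identity. Now apply Lemma \ref{contiguity}.
\end{proof}

\section{The Thomason Structure Associated to a Probe}\label{probes}

In this section we obtain a model structure from a singular functor whose simplices cannot cross a collar, and we identify its homotopy theory. We allow values in the simplicial objects $s\T$ of an auxiliary topos $\T$. This generality is needed only in Theorem \ref{pointless}; elsewhere $\T$ is a power of $\mathbf{Set}$.

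We give $s\T$ Joyal's model structure \cite{jardine}. It is combinatorial, simplicial, and proper, and its cofibrations are the monomorphisms. Its weak equivalences are stable under filtered colimits, diagonals of bisimplicial objects, and inverse image functors.

\begin{defn}
A {\it probe} consists of a small category $\Lambda$, a functor $\Lambda\times\Delta\to\E$ written $(\lambda,[m])\mapsto P_\lambda^m$, and an inverse image functor $g^*\co\widehat\Lambda\to\T$. Its {\it singular functor} $h\co\E\to s\T$ is
$$h(Y)_m=g^*\bigl(\lambda\mapsto\Hom(P^m_\lambda,Y)\bigr).$$
This functor is accessible and preserves finite limits. The probe is {\it admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $h$ preserves $\emptyset$ and directed unions of subobjects.
\item[(A2)] Some map $\Delta[1]\to h(\bbI)$ has ends $0$ and $1$.
\item[(A3)] $h\rl\bfJ=h\rl{\bfJ_0}\cup h\rl{\bfJ_1}$.
\end{enumerate}
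\end{defn}

Fix an admissible probe, and let $W$ be the class of maps that $h$ sends to weak equivalences. By (A2), $h$ turns $\bbI$-homotopies into zig-zags of simplicial homotopies, so $W$ contains the $\bbI$-homotopy equivalences. Define
$$H(Y)_m=g^*\bigl(\lambda\mapsto\Hom(P^m_\lambda\times D^m,Y)\bigr).$$

\begin{lem}\label{hH}
The natural map $h(Y)\to H(Y)$ is a weak equivalence for every $Y$.
\end{lem}
\begin{proof}
The object $H(Y)$ is the diagonal of $[n]\mapsto h(Y^{D^n})$. Each $Y\to Y^{D^n}$ is an $\bbI$-homotopy equivalence by Proposition \ref{collar}(i).
\end{proof}

Call a monomorphism {\it flat} if $h$ sends every pushout square along it to a homotopy pushout; compare the $U$-cofibrations of \cite{aramaltsiniotis}. Flat maps are closed under composition and pushout by pasting of homotopy pushouts. They are also closed under retracts with fixed domain, and under transfinite composition by (A1).

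\begin{prop}\label{flat}
For every object $c$, the map $c\times\partial D^n\to c\times D^n$ is flat.
\end{prop}
\begin{proof}
Write this map as $A\to B$, and let $Z=Y\amalg_AB$ be any pushout. The map $\varphi$ of Proposition \ref{collar} and the constant map $0$ on $Y$ induce $Z\to\rl\bfJ$. For $i=0,1$, let $B_i\subseteq B$ and $Z_i\subseteq Z$ be the preimages of $\rl{\bfJ_i}$. Colimits in $\E$ are stable under pullback, and $0$ is disjoint from $\rl{\bfJ_1}$. Hence
$$Z_0=Y\amalg_AB_0,\qquad Z_1\cong B_1,\qquad Z_0\cap Z_1\cong B_0\cap B_1.$$
By (A3) and left exactness of $h$, we have $hB=hB_0\cup hB_1$ and $hZ=hZ_0\cup hZ_1$. Both unions attach the same object $hB_1$ along $h(B_0\cap B_1)$. Therefore $hZ=hZ_0\amalg_{hB_0}hB$, and this is a homotopy pushout since $hB_0\to hB$ is a monomorphism. Finally, $A\to B_0$ and its pushout $Y\to Z_0$ are $\bbI$-deformation retracts, so they lie in $W$.
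\end{proof}

\begin{thm}\label{existence}
Let $\mathcal P$ be a set of objects containing all the $P^m_\lambda$. Then $\E$ has a left proper combinatorial model structure with weak equivalences $W$ and generating cofibrations
$$I=\{c\times\partial D^n\to c\times D^n\mid c\in\mathcal P,\ n\geq0\}.$$
All cofibrations are flat, and $c\times D^\bullet$ is a cosimplicial resolution of $c$ for each $c\in\mathcal P$.
\end{thm}
\begin{proof}
We verify the four hypotheses of Smith's theorem \cite[Theorem 1.7]{beke}.
\begin{enumerate}
\item {\it $W$ is closed under retracts and has the 2-out-of-3 property.} This is clear.
\item {\it $W$ satisfies the solution set condition.} It is the inverse image, under an accessible functor, of the weak equivalences of a combinatorial model category. So it is accessible and accessibly embedded, which suffices; see \cite[Section 1]{beke} and \cite[Section A.2.6]{lurie}.
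\item {\it Every $I$-injective map $f$ is in $W$.} Each $\Hom(P_\lambda^m\times D^\bullet,f)$ is an acyclic fibration of simplicial sets. Taking diagonals and applying $g^*$ shows that $H(f)$ is a weak equivalence. Now use Lemma \ref{hH}.
\item {\it The $I$-cofibrations in $W$ are closed under pushout and transfinite composition.} All $I$-cofibrations are flat by Proposition \ref{flat}, which gives closure under pushout. Closure under transfinite composition follows from (A1).
\end{enumerate}
Flatness of cofibrations gives left properness. The latching maps of $c\times D^\bullet$ are in $I$, and $c\times D^n\to c$ is in $W$ by Proposition \ref{collar}(i).
\end{proof}

Next we identify the homotopy theory. A probe is {\it cofiltered} if $\Lambda$ is a cofiltered poset, $\T=\mathbf{Set}$, and $g^*$ is the colimit functor.

\begin{thm}\label{identify}
Let $\bfQ$ be a poset and $q\mapsto T_q$ a monotone map $\bfQ\to\Sub(1)$. Suppose that for each $q$ we have an admissible cofiltered probe $(P^m_{q,\lambda})$, with singular functor $h_q$, whose objects map to $T_q$. Assume that
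\begin{equation}\label{star}
\begin{gathered}
h_p(T_q)\text{ and all }h_p(P^m_{q,\lambda})\text{ are weakly contractible if }p\leq q,\\
\text{and empty otherwise.}
\end{gathered}
\end{equation}
Then $\E$ has a proper combinatorial model structure whose weak equivalences are detected by the $h_q$, and there is a left Quillen equivalence $F\co\sPre(\bfQ)\to\E$.
\end{thm}
\begin{proof}
Together the given probes form an admissible probe with $\T=\prod_q\mathbf{Set}$. Apply Theorem \ref{existence} with $\mathcal P$ consisting of the $T_q$ and the $P^m_{q,\lambda}$. Define
$$(RY)(q)=\Hom(T_q\times D^\bullet,Y).$$
Since each $T_q\times D^\bullet$ is a cosimplicial resolution, $R$ is right Quillen. Its left adjoint satisfies $F(y_q\times K)=T_q\times DK$, where $y_q$ is the presheaf represented by $q$.

The maps $P^m_{q,\lambda}\to T_q$ induce a natural map $(RY)(q)\to H_q(Y)$. By \eqref{star} they are weak equivalences between cofibrant objects. So for fibrant $Y$ they induce weak equivalences on $\Hom(-\times D^\bullet,Y)$. Passing to the colimit over $\lambda$ and to the diagonal, we see that $(RY)(q)\to H_q(Y)$ is a weak equivalence. By Lemma \ref{hH}, $R$ reflects weak equivalences between fibrant objects.

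By \cite[Corollary 1.3.16]{hovey}, $F$ is a Quillen equivalence if the derived unit is a weak equivalence at every cofibrant $K$. The functors $H_q$ preserve all weak equivalences. So by the last paragraph it suffices to show that
$$K(q)\to(RFK)(q)\to H_q(FK)$$
is a weak equivalence for all $q$. Call such $K$ {\it good}. The initial object is good by (A1), and $y_p\times\Delta[n]$ is good by \eqref{star}. A pushout of three good objects along a cofibration is good, because cofibrations in $\E$ are flat. Good objects are closed under retracts, and under colimits of continuous chains of cofibrations by (A1). Induction on $n$ shows that $y_p\times\partial\Delta[n]$ is good, and then all cofibrant objects are good.

It remains to prove right properness. Let $f\co Y\to Z$ be a fibration and $A^\bullet\to B^\bullet$ a levelwise weak equivalence of cosimplicial resolutions. Then the square $\Hom(B^\bullet,f)\to\Hom(A^\bullet,f)$ of Kan fibrations is homotopy cartesian. For an acyclic Reedy cofibration this is the lifting axiom, and the general case follows from Ken Brown's factorization. Now fix $q$ and put
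$$M_m(Y)=\colim_\lambda\Hom(P^m_{q,\lambda}\times D^\bullet,Y).$$
By \eqref{star}, every simplicial operator induces a homotopy cartesian square $M_{m}(f)\to M_{m'}(f)$ of Kan fibrations. Puppe's theorem \cite{puppe} states that for such a map of simplicial spaces, the square comparing degree $0$ with the realization is homotopy cartesian. Here this is the square $M_0(f)\to H_q(f)$. The same holds for any pullback $f'\co Y'\to Z'$ of $f$. Since $M_0$ preserves pullbacks, and $M_0(Z')\to H_q(Z')$ is surjective on vertices, the square $H_q(f')\to H_q(f)$ induces weak equivalences on all homotopy fibers. Hence $Y'\to Y$ is a weak equivalence whenever $Z'\to Z$ is.
\end{proof}

\section{Double Groupoids of Germs}\label{germs}

Our first probes come from a pair of disjoint subterminals $U,V$ of $\E$. Let $a_V(Y)$ be the pushout of $Y\leftarrow Y\times V\to V$. This is the reflection onto a closed subtopos, so it is left exact. For a finite set $S$, put
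$$C(S)=a_V(S)\times a_U(S).$$
Then $C(\emptyset)=V\cap U=\emptyset$, so $C$ is a simplex functor. Explicitly, $C(S)$ is the quotient of $S\times S$ which identifies the sections $(s,t)$ and $(s,t')$ over $U$, and the sections $(s,t)$ and $(s',t)$ over $V$.

For a subterminal $N$, put $P^m_N=N\times C([m])$. A map $P_N^m\to Y$ is a matrix $(y_{ij})_{0\leq i,j\leq m}$ of sections $N\to Y$, whose rows are constant over $N\cap U$ and whose columns are constant over $N\cap V$. The projections $P^1_N\to\bbI$ show that any probe made of these objects satisfies (A2). The following lemma will give (A3).

\begin{lem}\label{matrix}
Let $y\co P^m_N\to\rl\bfJ$. Then $N$ is a finite union of subterminals $N'$ with the following property. If $N'$ meets both $U$ and $V$, then there are $s_i,t_j\in\bfJ$ such that $y_{ij}=(s_i,t_j)$ over $N'$. Moreover, $y$ then maps $P^m_{N'}$ into $\rl{\bfJ_0}$ if $s_0\leq2$, and into $\rl{\bfJ_1}$ if $s_0\geq3$.
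\end{lem}
\begin{proof}
The object $\rl\bfJ$ is the union of its global sections $(s,t)$ with $|s-t|\leq1$. So $N$ is a finite union of subterminals $N'$ over which each $y_{ij}$ equals one such section $(s_{ij},t_{ij})$. If $N'$ meets $U$, then $s_{ij}$ does not depend on $j$. If $N'$ meets $V$, then $t_{ij}$ does not depend on $i$. If both hold, then $|s_i-t_j|\leq1$ for all $i,j$, so all these numbers are within 2 of $s_0$.
\end{proof}

\begin{thm}\label{pointless}
If $\neg U\cup\neg V\neq1$, then $\E$ has a left proper combinatorial model structure with a mapping space that is not homotopically discrete.
\end{thm}
\begin{proof}
Let $\Lambda=\Sub(1)$ and $O=\neg U\cup\neg V$. Say that subobjects $N_i\subseteq N$ cover $N$ if $N\subseteq O\cup\bigcup_iN_i$. Let $g^*\co\widehat\Lambda\to\T$ be sheafification for this topology. The topos $\T$ is nondegenerate since $O\neq1$.

We check that the probe $(P^m_N)$ is admissible. Only $N=\emptyset$ admits a map $P^m_N\to\emptyset$, and a finite matrix of sections of a directed union lies locally in one of its terms. This gives (A1). In Lemma \ref{matrix}, any $N'$ that misses $U$ or $V$ is contained in $O$ and may be left out of the cover. This gives (A3).

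Apply Theorem \ref{existence}. Since $1=P_1^0$, the object $D^\bullet$ is a cosimplicial resolution of $1$, and $D$ is left Quillen. The functor $hD$ preserves $\emptyset$, the terminal object, weak equivalences, and homotopy pushouts. So $h(\partial D^2)$ is weakly equivalent to the constant circle in $s\T$, whose first homology sheaf is the nonzero constant sheaf $\mathbb Z$. Thus $\partial D^2\to D^2$ is not a weak equivalence. Hence for some fibrant $Y$, the map $[D^2,Y]\to[\partial D^2,Y]$ is not bijective. By adjunction this is the map $\pi_0K\to[S^1,K]$ for $K=\Map(1,Y)$, so $K$ is not homotopically discrete.
\end{proof}

Given a location, we can identify the homotopy theory completely.

\begin{thm}\label{posets}
Suppose a location $x$ of $1$ adheres to both $U$ and $V$. Let $\bfQ$ be a poset in which every set $\{p\mid p\leq q\}$ is finite, and let $X=a_U(\bfQ)$, with $\bfQ$ regarded as a set. Then there are a proper combinatorial model structure on $\E/X$ and a left Quillen equivalence $\sPre(\bfQ)\to\E/X$. In particular, taking $\bfQ$ to be a point, $\E$ models spaces.
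\end{thm}
\begin{proof}
The object $X$ consists of copies of $1$, indexed by $\bfQ$, glued along $U$. Let $\sigma_q\co1\to X$ be these copies, and let $x_q=\sigma_q(x)$. We work in $\E/X$, with the simplex functor of the disjoint subterminals $U\times X$ and $V\times X$. Let $T_q$ be the union of the images of the $\sigma_p$ for $p\leq q$. Let $\Lambda_q$ be the cofiltered poset of those $N\subseteq T_q$ which are neighborhoods of $x_p$ for all $p\leq q$. We verify the hypotheses of Theorem \ref{identify} for the probes $(P^m_N)_{N\in\Lambda_q}$.

No member of $\Lambda_q$ is empty. If $N\in\Lambda_q$ is a directed union, then one of its terms is in $\Lambda_q$, because only finitely many locations are involved. This gives (A1).

For (A3), let $y\co P^m_N\to\rl\bfJ$ with $N\in\Lambda_q$. For each $p\leq q$, one of the pieces in Lemma \ref{matrix} is a neighborhood $N_p$ of $x_p$. It meets $V\times X$. Also $N_p\cap N_q$ meets $U\times X$, because $\sigma_p^{-1}N_p\cap\sigma_q^{-1}N_q$ is a neighborhood of $x$ and $\sigma_p=\sigma_q$ on $U$. So the lemma applies to every $N_p$, with the same number $s_0$. Hence the restriction of $y$ to $\bigcup_pN_p\in\Lambda_q$ lands in $\rl{\bfJ_0}$ or in $\rl{\bfJ_1}$.

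For \eqref{star}, let $N\in\Lambda_q$; this includes $N=T_q$. The projection $P^m_N\to N$ is an $\bbI$-homotopy equivalence, so it suffices to compute $h_p(N)$. If $p\leq q$, then $N\cap T_p\in\Lambda_p$, and $h_p(N)=\Delta[0]$. Otherwise $\sigma_p^{-1}N\subseteq U$. But $U$ is not a neighborhood of $x$, since it misses $V$. So $N$ contains no member of $\Lambda_p$, and $h_p(N)=\emptyset$.
\end{proof}

\begin{rmk}
When $\bfQ$ is a point, the weak equivalences have a simple description. The germs at $x$ of sections of $Y$ carry two equivalence relations, agreement over $U$ near $x$ and agreement over $V$ near $x$. These are the horizontal and vertical morphisms of a double groupoid $\bbD(Y)$ with one square for each boundary. The description of $P^m_N$ by matrices says that $h(Y)=\delta^*N^2\bbD(Y)$, the diagonal of the double nerve. So $f$ is a weak equivalence if and only if $\bbD(f)$ is a weak equivalence in the sense of \cite{fiorepaoli}. Extracting a homotopy type from the rectangles of a relation is an idea that goes back to Dowker \cite{dowker}.
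\end{rmk}

\section{The Double Negation Interval}\label{negation}

De Morgan's law may fail in a topos even though it holds for subterminals. In this section we handle that case without passing to a slice.

\begin{thm}\label{demorgan}
If $\E$ has enough points and does not satisfy De Morgan's law, then there are a proper combinatorial model structure on $\E$ and a left Quillen equivalence $\SSet\to\E$.
\end{thm}
\begin{proof}
Let $C(S)$ be the sheaf for the double negation topology associated to the finite set $S$, regarded as an object of $\E$. Sheafification is left exact and $\emptyset$ is a $\neg\neg$-sheaf, so $C$ is a simplex functor. Since $S$ is decidable, it is a dense subobject of $C(S)$.

Choose $U\subseteq X$ with $\neg U\cup\neg\neg U\neq X$, and a location of $X$ omitting this union. It adheres to $U$ and to $\neg U$. The map which is $0$ on $U$ and $1$ on $\neg U$ is defined on a dense subobject, so it extends to $X\to\bbI$. The image of our location is a location $\xi$ of $\bbI$ which adheres to both global sections $0$ and $1$. Let $x$ be the image of $\xi$ in $1$.

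If $x$ adheres to two disjoint subterminals, we are done by Theorem \ref{posets}. So assume that it does not. We claim:
\begin{equation}\label{constant}
\text{every germ at $x$ of a section of $C(S)$ is a constant $s\in S$.}
\end{equation}
Indeed, let $T\in x$ and $y\co T\to C(S)$. The subterminals $y^{-1}(s)$ are disjoint and have dense union in $T$. The location $x$ adheres to at most one of them. After shrinking $T$, only one of them is nonempty, and it is dense. Then $y$ is constant because $C(S)$ is $\neg\neg$-separated.

{\it The probe.} Let $\Lambda$ be the poset of pairs $(T,N)$ with $T\in x$, $N\in\xi$, and
$$T\times\{0,1\}\subseteq N\subseteq T\times\bbI.$$
It is closed under intersections, hence cofiltered. Any $T\in x$ and $N_0\in\xi$ give the element
\begin{equation}\label{shrink}
\bigl(T,\ (N_0\cap(T\times\bbI))\cup(T\times\{0,1\})\bigr)\in\Lambda.
\end{equation}
For $\lambda=(T,N)$, form $P^m_\lambda$ from $T\times[m]$ by attaching a copy $N_{ij}$ of $N$ for every ordered pair $i\neq j$, with $T\times\{0\}$ glued to $T\times\{i\}$ and $T\times\{1\}$ to $T\times\{j\}$. An operator $\alpha$ in $\Delta$ maps $N_{ij}$ identically to $N_{\alpha i,\alpha j}$ if $\alpha i\neq\alpha j$, and projects it to $T\times\{\alpha i\}$ otherwise. This defines a cofiltered probe.

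Let $G(Y)$ be the reflexive graph with vertex set $\colim_\lambda\Hom(T,Y)$ and edge set $\colim_\lambda\Hom(N,Y)$. An $m$-simplex of $h(Y)$ consists of vertices $y_0,\dots,y_m$ of $G(Y)$ and an edge from $y_i$ to $y_j$ for every $i\neq j$.

{\it Admissibility.} The functor $G$ preserves $\emptyset$ and directed unions, by complete primeness of $x$ and $\xi$ together with \eqref{shrink}. This gives (A1). The inclusion $N\to\bbI$ is an edge from $0$ to $1$, and its composite with the symmetry of $\bbI=C(\{0,1\})$ is an edge from $1$ to $0$. This gives (A2).

For (A3), consider an edge $e\co N\to\rl\bfJ$. By \eqref{constant} we may assume that its ends are constants $s$ and $t$. The objects $C(\{k,k+1\})$ cover $\rl\bfJ$, so $N'=e^{-1}C(\{k,k+1\})$ lies in $\xi$ for some $k$. Since $\xi$ adheres to $0$, the neighborhood $N'$ meets $T\times\{0\}$. Thus $C(\{s\})$ meets $C(\{k,k+1\})$, which forces $s\in\{k,k+1\}$. Likewise $t\in\{k,k+1\}$. So $(T,N')\in\Lambda$, and $e$ is an edge of $G(C(\{k,k+1\}))$. Consequently a simplex of $h\rl\bfJ$ with first vertex $s_0$ involves only elements of $\bfJ$ within 2 of $s_0$. It lies in $h\rl{\bfJ_0}$ if $s_0\leq2$, and in $h\rl{\bfJ_1}$ otherwise.

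{\it Contractibility.} We apply Theorem \ref{identify} with $\bfQ$ a point and $T_q=1$. It remains to see that $h(P^m_\lambda)$ is contractible. For $m=0$ it is a point. For $m\geq1$, the $N_{ij}$ are subobjects of $P^m_\lambda$, because pushouts of monomorphisms in a topos are monomorphisms, and they cover it. A germ at $x$ of a section of $P^m_\lambda$ therefore lies in some $N_{ij}\subseteq\bbI$. By \eqref{constant} it is $i$ or $j$. Thus the vertices of $G(P^m_\lambda)$ are $0,\dots,m$, and there is an edge from each vertex to each vertex. It follows from the description of the simplices that $h(P^m_\lambda)\to\Delta[0]$ is an acyclic fibration.
\end{proof}

\section{The Dichotomy and its Consequences}\label{classification}

In this last section we pass from presheaves on posets to arbitrary combinatorial model categories, and then collect our results. The next proposition combines Dugger's presentation theorem with a form of the replacement of categories by posets used in \cite{thomason} and \cite{barwickkan}.

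\begin{prop}\label{presentation}
Every combinatorial model category $\mathcal M$ is Quillen equivalent to the left Bousfield localization of $\sPre(\bfQ)$ at a set of maps, for a poset $\bfQ$ in which every set $\{p\mid p\leq q\}$ is finite.
\end{prop}
\begin{proof}
A left Quillen functor is {\it homotopically surjective} if its derived counit is invertible. Dugger \cite[Propositions 3.2 and 3.3]{dugger} proves two facts. There is a homotopically surjective functor $\sPre(\bfA)\to\mathcal M$ for some small category $\bfA$. And any such functor becomes a Quillen equivalence after its source is localized at a suitable set of maps. So it suffices to find a homotopically surjective functor $\sPre(\bfQ)\to\sPre(\bfA)$.

Let $\bfQ$ consist of the pairs $(S,\sigma)$, where $S$ is a nonempty finite subset of the ordered set $\mathbb N$ and $\sigma\co S\to\bfA$ is a functor. We order them by restriction, so each element has finitely many predecessors. Define $\pi\co\bfQ\to\bfA$ by $\pi(S,\sigma)=\sigma(\max S)$. We claim that the left Kan extension $\pi_!$ is homotopically surjective.

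Both $\mathbf L\pi_!$ and $\pi^*$ preserve homotopy colimits, so we need only check the counit on the presheaf represented by an object $b$. The value of $\mathbf L\pi_!\pi^*y_b$ at $a$ is the nerve of the poset of triples
$$(q,\ u\co a\to\pi q,\ v\co\pi q\to b),$$
and the counit sends such a triple to $vu$. We must show that the fiber over each $f\co a\to b$ is weakly contractible. For $n\in\mathbb N$ it contains the element $z_n=((\{n\},b),f,1_b)$. Given a finite subposet of the fiber, choose $n$ larger than all the numbers occurring in it. For $z=((S,\sigma),u,v)$ in this subposet, extend $\sigma$ to $\sigma^+$ on $S\cup\{n\}$ by the arrow $v$, and put $z^+=((S\cup\{n\},\sigma^+),f,1_b)$. The map $z\mapsto z^+$ is monotone, and $z\leq z^+\geq z_n$. So the inclusion of every finite subposet is nullhomotopic.
\end{proof}

The main theorem now follows.

\begin{thm}\label{main}
Let $\E$ be a Grothendieck topos.
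\begin{enumerate}
\item Dummett's law holds in $\E$ if and only if every model structure on every slice of $\E$ has homotopically discrete mapping spaces.
\item Suppose $\E$ has enough points and Dummett's law fails. Then some slice of $\E$ has a proper combinatorial model structure Quillen equivalent to $\SSet$. Moreover, every combinatorial model category is Quillen equivalent to a left proper combinatorial model structure on some slice of $\E$.
\item Suppose $\E$, or some subtopos of $\E$, has enough points and does not satisfy De Morgan's law. Then $\E$ itself has a proper combinatorial model structure Quillen equivalent to $\SSet$.
\end{enumerate}
\end{thm}
\begin{proof}
(i) One direction is Theorem \ref{discrete}, applied to each slice. The other follows from Lemma \ref{reduction}, Theorem \ref{pointless}, and Proposition \ref{lift}.

(ii) Take $\E'\subseteq\E/X$ as in Lemma \ref{reduction}. The first claim follows from Theorem \ref{posets} and Proposition \ref{lift}. Given $\mathcal M$, choose $\bfQ$ and a set of maps as in Proposition \ref{presentation}. Theorem \ref{posets} gives a left Quillen equivalence $\sPre(\bfQ)\to\E'/X'$ for an object $X'$ of $\E'$. The localization of $\E'/X'$ at the derived images of the chosen maps exists, and is left proper and combinatorial \cite[Theorem 4.7]{barwick}. It is Quillen equivalent to the localization of $\sPre(\bfQ)$ by \cite[Theorem 3.3.20]{hirschhorn}, hence to $\mathcal M$. Finally, $\E'/X'$ is a subtopos of $(\E/X)/X'\simeq\E/X'$, so Proposition \ref{lift} applies.

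(iii) Combine Theorem \ref{demorgan} with Proposition \ref{lift}.
\end{proof}

Thus there are no intermediate cases. If one slice of a topos with enough points presents the homotopy theory of groupoids, then its slices also present spaces, spectra, and $(\infty,n)$-categories for every $n$. For three classes of toposes we can dispense with slices.

\begin{cor}\label{spaces}
Sheaves on a topological space $T$ model spaces if and only if some closed subspace of $T$ is not extremally disconnected.
\end{cor}
\begin{proof}
A space is extremally disconnected when disjoint open sets have disjoint closures. If a closed subspace is not, then its sheaves form a subtopos with enough points in which De Morgan's law fails. Conversely, suppose all closed subspaces are extremally disconnected, and let $U,V\subseteq T$ be open. Then $U\setminus V$ and $V\setminus U$ are disjoint and open in $T\setminus(U\cap V)$, so their closures are disjoint. This says that $(U\imp V)\cup(V\imp U)=T$. Every sheaf is covered by local sections, so Dummett's law holds, and Theorem \ref{discrete} applies.
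\end{proof}

\begin{cor}\label{EI}
Let $\bfA$ be a small EI-category, that is, one in which all endomorphisms are invertible. Then $\widehat\bfA$ models spaces if and only if $\bfA$ contains a cospan in which neither leg factors through the other.
\end{cor}
\begin{proof}
Necessity follows from Example \ref{presheaves} and Theorem \ref{discrete}. Conversely, let $u\co b\to a$ and $v\co c\to a$ be such a cospan, and let $\mathbf B$ be the full subcategory on $a,b,c$. Suppose $us=vt$ in $\mathbf B$. If the common domain of $s$ and $t$ is $b$, then $s$ is invertible and $u$ factors through $v$. The case of $c$ is symmetric. If the domain is $a$, then $us$ and $su$ are invertible, so $u$ is invertible and $v$ factors through $u$. Each case is a contradiction. Hence De Morgan's law fails in the subtopos $\widehat{\mathbf B}$ of $\widehat\bfA$.
\end{proof}

\begin{cor}\label{gros}
Suppose $\E$ has enough points and every object other than $\emptyset$ has a global section. Then $\E$ models spaces if and only if De Morgan's law fails.
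\end{cor}
\begin{proof}
One direction is Theorem \ref{demorgan}. For the other, suppose De Morgan's law holds and $\E$ has a model structure Quillen equivalent to $\SSet$. Then $\Map(1,Y)$ runs through all homotopy types as $Y$ runs through the fibrant objects. A cofibrant replacement of $1$ is not $\emptyset$, so it has $1$ as a retract. Thus $1$ is cofibrant, and has a cosimplicial resolution $A^\bullet$ with $A^0=1$. The equalizer of the cofaces $d^0,d^1\co1\to A^1$ is $\emptyset$ or $1$.

If it is $\emptyset$, then $A^1=\neg\neg d^0\amalg\neg d^0$ separates the two cofaces. Any two vertices of $\Hom(A^\bullet,Y)$ are then joined by an edge, so $S^0$ does not occur as $\Map(1,Y)$. If it is $1$, then the left Quillen functor defined by $A^\bullet$ sends $\Delta[1]\to\Delta[1]/\partial\Delta[1]$ to an isomorphism. Every loop in $\Map(1,Y)$ is then nullhomotopic, so $S^1$ does not occur.
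\end{proof}

\begin{examp}\label{both}
Presheaves on the poset $[1]\times[1]$, and presheaves on finite pointed sets, both satisfy De Morgan's law but not Dummett's, by Example \ref{presheaves}. The first topos models spaces by Corollary \ref{EI}. The second does not, by Corollary \ref{gros}, since the zero object gives every nonempty presheaf a global section. So the passage to a slice in Theorem \ref{main}(ii) cannot be omitted.
\end{examp}

\begin{thebibliography}{99}

\bibitem{nine}
O.~Antol\'{\i}n Camarena and T.~Barthel.
The nine model category structures on the category of sets.
Online note.

\bibitem{aramaltsiniotis}
D.~Ara and G.~Maltsiniotis.
Vers une structure de cat\'egorie de mod\`eles \`a la Thomason sur la cat\'egorie des $n$-cat\'egories strictes.
{\em Adv. Math.}, 259, 2014.

\bibitem{barmakminian}
J.~A. Barmak and E.~G. Minian.
Strong homotopy types, nerves and collapses.
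{\em Discrete Comput. Geom.}, 47, 2012.

\bibitem{barwick}
C.~Barwick.
On left and right model categories and left and right Bousfield localizations.
{\em Homology Homotopy Appl.}, 12, 2010.

\bibitem{barwickkan}
C.~Barwick and D.~M. Kan.
Relative categories: another model for the homotopy theory of homotopy theories.
{\em Indag. Math.}, 23, 2012.

\bibitem{beke}
T.~Beke.
Sheafifiable homotopy model categories.
{\em Math. Proc. Cambridge Philos. Soc.}, 129:447--475, 2000.

\bibitem{cisinski}
D.-C. Cisinski.
Les pr\'efaisceaux comme mod\`eles des types d'homotopie.
{\em Ast\'erisque}, 308, 2006.

\bibitem{dowker}
C.~H. Dowker.
Homology groups of relations.
{\em Ann. of Math.}, 56, 1952.

\bibitem{dugger}
D.~Dugger.
Combinatorial model categories have presentations.
{\em Adv. Math.}, 164, 2001.

\bibitem{fiorepaoli}
T.~M. Fiore and S.~Paoli.
A Thomason model structure on the category of small $n$-fold categories.
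{\em Algebr. Geom. Topol.}, 10:1933--2008, 2010.

\bibitem{grothendieck}
A.~Grothendieck.
{\em Pursuing Stacks}. 1983, arXiv:2111.01000.

\bibitem{guettamoser}
L.~Guetta and L.~Moser.
Double categorical model of $(\infty,1)$-categories.
arXiv:2412.15715.

\bibitem{hirschhorn}
P.~S. Hirschhorn.
{\em Model categories and their localizations}.
American Mathematical Society, 2003.

\bibitem{hovey}
M.~Hovey.
{\em Model categories}.
American Mathematical Society, 1999.

\bibitem{jardine}
J.~F. Jardine.
{\em Local homotopy theory}.
Springer, 2015.

\bibitem{johnstone}
P.~T. Johnstone.
Conditions related to De Morgan's law.
In {\em Applications of sheaves}, Lecture Notes in Math. 753. Springer, 1979.

\bibitem{elephant}
P.~T. Johnstone.
{\em Sketches of an elephant: a topos theory compendium}.
Oxford University Press, 2002.

\bibitem{lawvere}
F.~W. Lawvere.
Axiomatic cohesion.
{\em Theory Appl. Categ.}, 19, 2007.

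\bibitem{lurie}
J.~Lurie.
{\em Higher topos theory}.
Princeton University Press, 2009.

\bibitem{makkairosicky}
M.~Makkai and J.~Rosick\'y.
Cellular categories.
{\em J. Pure Appl. Algebra}, 218, 2014.

\bibitem{matsushita}
T.~Matsushita.
Box complexes and homotopy theory of graphs.
{\em Homology Homotopy Appl.}, 19, 2017.

\bibitem{minichiello}
E.~Minichiello.
Thomason-type model structures on simplicial complexes and graphs.
arXiv:2508.08195.

\bibitem{openai}
OpenAI.
Thomason model structures in every strict higher dimension.
Preprint, 2026, github.com/openai/math.

\bibitem{puppe}
V.~Puppe.
A remark on ``homotopy fibrations''.
{\em Manuscripta Math.}, 12, 1974.

\bibitem{raptis}
G.~Raptis.
Homotopy theory of posets.
{\em Homology Homotopy Appl.}, 12, 2010.

\bibitem{thomason}
R.~W. Thomason.
Cat as a closed model category.
{\em Cahiers Topologie G\'eom. Diff\'erentielle}, 21:305--324, 1980.

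\end{thebibliography}
\end{document}
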